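\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}_{\mathcal{C}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf An elementary approach to maximal Blaschke products}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13.2cm}
\small{\bf Abstract.}
Kraus and Roth proved that the Schwarz lemma extremal problem with prescribed
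critical points has exactly one solution, and that this solution is an
indestructible Blaschke product with no further critical points. We give a
short, self-contained proof. It rests on one inequality containing an exponent
$\alpha$. The choice $\alpha=1$ yields extremality and uniqueness, and the
choice $\alpha=1/2$ yields the Blaschke property. Only calculus and textbook
function theory are used, and no differential equation has to be solved.
\end{minipage}
\end{center}

\section{Introduction and Results}

We write $\D$ for the open unit disk and $H^\infty$ for the algebra of bounded
analytic functions on $\D$, with the supremum norm $\|\cdot\|_\infty$. The
\emph{critical set} of a nonconstant analytic function is the sequence of zeros
of its derivative, each repeated according to its order. The critical sets of
nonconstant functions in $H^\infty$ are called \emph{$H^\infty$ critical sets}.
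They may be empty, finite or infinite. Given such a sequence $\cC=(z_j)$, put
\[
\FC:=\{f\in H^\infty : f' \text{ vanishes on } \cC
\text{ with at least the given multiplicities}\}.
\]
A Blaschke product $B$, in which we allow a unimodular constant factor, is
\emph{indestructible} if $T\circ B$ is a Blaschke product for every
automorphism $T$ of $\D$.

Our purpose is to give a simple proof of the main result of \cite{KR}.

\begin{theorem}[Kraus--Roth]\label{thm:main}
Suppose that $\cC$ is an $H^\infty$ critical set in which $0$ occurs $N\ge 0$
times. Then exactly one function $B_\cC$ attains
\begin{equation}\label{eq:ex}
\max\big\{\Re f^{(N+1)}(0) : f\in\FC,\ \|f\|_\infty\le 1\big\}.
\end{equation}
This function is an indestructible Blaschke product, its critical set is
precisely $\cC$, and it satisfies $B_\cC(0)=0$ and $B_\cC^{(N+1)}(0)>0$. It is a
finite Blaschke product of degree $m+1$ if $\cC$ has $m<\infty$ terms, and an
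infinite Blaschke product if $\cC$ is infinite.
\end{theorem}

The functions $T\circ B_\cC$ are known as \emph{maximal Blaschke products}.
Before describing our argument, we recall how Theorem~\ref{thm:main} has been
obtained so far.

\begin{remark}[The earlier proof]\label{rem:old}
For $\cC=\emptyset$ the theorem is Schwarz' lemma, and for finite $\cC$ it goes
back to Nehari \cite{Ne} and Heins \cite{He}. The general case is assembled in
\cite{KR} from the following results.
\begin{itemize}
\item[(a)] Perron's method produces a largest conformal pseudometric of
curvature at most $-4$ with zero set $\cC$. This pseudometric is the pullback
of the hyperbolic metric under an analytic map $F:\D\to\D$, see \cite{He}.
\item[(b)] The map $F$ is an indestructible Blaschke product. This is a theorem
of Kraus \cite[Theorem 1.2]{Kr}, proved within Heins' theory of SK-metrics.
\item[(c)] The largest pseudometric is rigid, even at its zeros
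\cite[Theorem 2.2\,(b)]{KR}. The proof uses the nonlinear Dirichlet problem for
the curvature equation and Hopf's strong maximum principle.
\item[(d)] Every finite sequence is the critical set of a finite Blaschke
product \cite[\S 29]{He}.
\end{itemize}
Semmler and Wegert \cite{SW} have since given an elementary proof of (d). For
infinite $\cC$, the recent paper \cite{KMR} still relies on (b), and Ivrii's
extension of the theory to all inner functions \cite{Iv1,Iv2} is also built on
solving the curvature equation.
\end{remark}

We dispense with (a), (b) and (c), and deduce Theorem~\ref{thm:main} directly
from the following inequality.

\begin{theorem}[A Nehari--Schwarz lemma with an exponent]\label{thm:ineq}
Every $H^\infty$ critical set $\cC$ is the critical set of an analytic map
$F:\D\to\D$ with $F(0)=0$ and the following property. If $f:\D\to\D$ is a
nonconstant function in $\FC$, if $S$ is a zero-free analytic function on $\D$
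with $|f|\le|S|$, and if $0<\alpha\le1$, then
\begin{equation}\label{eq:key}
\frac{\alpha\,|f'|}{|S|^{1-\alpha}\,(1-|f|^{2\alpha})}
\le\frac{|F'|}{1-|F|^2}\qquad\text{in }\D .
\end{equation}
When $\cC$ has $m<\infty$ terms, $F$ can be taken to be a finite Blaschke
product of degree $m+1$.
\end{theorem}

With $\alpha=1$ and $S=1$, inequality \eqref{eq:key} and a look at one Taylor
coefficient show that $F$, suitably rotated, is the only solution of
\eqref{eq:ex}. With $\alpha=1/2$, it shows that the zero-free factor of
$T\circ F$ is constant.

\begin{remark}[Sources of the ideas]
The case $\alpha=1$ of \eqref{eq:key} is due to Nehari \cite{Ne} for finite
$\cC$ and is contained in \cite{He,Kr} in general. Approximating $\cC$ by finite
sequences is Heins' idea. Lemma~\ref{lem:finite} follows \cite{SW}, and
Lemma~\ref{lem:compare} uses the method of Ahlfors \cite{Ah}. The left side of
\eqref{eq:key} is the pullback of a metric with a cone point, damped by the
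factor $|f/S|^{1-\alpha}$. As we recall it, Kraus' proof of (b) also tests
maximality against pseudometrics of this kind, and we claim no originality for
that idea.

The simplification has two sources. First, we prove \eqref{eq:key} for finite
Blaschke products, where the second derivative test suffices, and only then
pass to the limit. So the largest pseudometric is never constructed, and no
theory of SK-metrics is needed. Second, a power series argument of a few lines
replaces the rigidity theorem (c).
\end{remark}

Section 2 contains two lemmas on finite Blaschke products. Both theorems are
proved in Section 3, and Section 4 adds some comments.

\section{Auxiliary results}

Besides Schwarz' lemma and the theorems of Montel and Hurwitz, we use two
classical facts, see \cite[Chapters I and II]{Ga}.
\begin{itemize}
\item[(R)] (F.~Riesz) Every $G\in H^\infty$, $G\not\equiv0$, factors as $G=BS$,
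where $B$ is a Blaschke product (possibly constant), $S\in H^\infty$ is
zero-free and $\|S\|_\infty=\|G\|_\infty$.
\item[(F)] (Fatou, F.~Riesz) A function in $H^\infty$ has radial limits almost
everywhere on $\partial\D$, and its norm is the essential supremum of their
moduli. The radial limits of a Blaschke product have modulus $1$ almost
everywhere.
\end{itemize}
For an analytic function $g$ with values in $\D$ we abbreviate
\[
\lambda_g:=\frac{|g'|}{1-|g|^2}.
\]
Direct computation gives $\lambda_{T\circ g}=\lambda_g$ for every automorphism
$T$ of $\D$, and
\begin{equation}\label{eq:lap}
\Delta\log\lambda_g=4\lambda_g^2\qquad\text{wherever } g'\ne0 .
\end{equation}

The first lemma supplies the finite Blaschke products that we need.

\begin{lemma}\label{lem:finite}
For any $z_1,\dots,z_m\in\D$, not necessarily distinct, there is a finite
Blaschke product $A$ of degree $m+1$ with $A(0)=0$ and critical set
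$(z_1,\dots,z_m)$.
\end{lemma}

This is Heins' theorem. The proof below is a condensed form of the
Stieltjes-type equilibrium argument of Semmler and Wegert \cite{SW}.

\begin{proof}
For $m=0$ take $A(z)=z$. Let $m\ge1$, fix a M\"obius map $\varphi$ of $\D$ onto
the upper half-plane $\HH$, and put $w_j:=\varphi(z_j)$,
\[
P(x):=\prod_{j=1}^m(x-w_j)(x-\overline{w_j}),\qquad
V(t):=\frac{\prod_{k<l}(t_k-t_l)^2}{\prod_{k}P(t_k)},\quad t\in\R^m .
\]
For some $\delta>0$ we have $P(x)\ge\delta(1+x^2)^m$ on $\R$. Since
$(t_k-t_l)^2\le(1+t_k^2)(1+t_l^2)$, it follows that
$V(t)\le\delta^{-m}\prod_k(1+t_k^2)^{-1}$. Hence $V$ attains a positive maximum
at some point $t$, whose coordinates are necessarily distinct. For this $t$ let
\[
R(x):=\frac{P(x)}{\prod_{l}(x-t_l)^2},\qquad R_k(x):=(x-t_k)^2R(x).
\]
As a function of its $k$th variable alone, $V$ is a positive multiple of
$1/R_k$. Therefore $R_k'(t_k)=0$ and $r_k:=R_k(t_k)>0$, so the principal part
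of $R$ at $t_k$ is $r_k/(x-t_k)^2$. As $R(\infty)=1$, we obtain $R=g'$, where
\[
g(x):=x-\sum_{k=1}^m\frac{r_k}{x-t_k}.
\]
The rational function $g$ has degree $m+1$. It maps $\HH$ into $\HH$ and
$\R\cup\{\infty\}$ into itself, because the $t_k$ are real and the $r_k$ are
positive. Its critical points in $\HH$ are the zeros $w_1,\dots,w_m$ of $P$.
Choose a M\"obius map $\psi$ of $\HH$ onto $\D$ that vanishes at
$g(\varphi(0))$. Then $A:=\psi\circ g\circ\varphi$ is a rational function of
degree $m+1$ that maps $\D$ into $\D$ and $\partial\D$ into $\partial\D$. So it
is a finite Blaschke product with the required properties.
\end{proof}

The second lemma is inequality \eqref{eq:key} for finite Blaschke products.

\begin{lemma}\label{lem:compare}
Let $A$ be a nonconstant finite Blaschke product, and let $f:\D\to\D$ be a
nonconstant analytic function such that $f'/A'$ is analytic in $\D$. If $S$ is
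analytic and zero-free in $\D$ with $|f|\le|S|$, and $0<\alpha\le1$, then
\eqref{eq:key} holds with $A$ in place of $F$.
\end{lemma}

\begin{proof}
Fix $0<r<1$. The set $K:=\{z\in\D:|A(z)|\le r\}$ is compact. The function
\[
q:=\left|\frac{f'}{A'}\right|\cdot
\frac{\alpha}{|S|^{1-\alpha}(1-|f|^{2\alpha})}\cdot\frac{r^2-|A|^2}{r}
\]
is continuous on $K$ and vanishes where $|A|=r$. Put $p:=cff'$, with $c>0$ so
small that $|p|\le1$ on $K$. We claim that, for every $\varepsilon>0$,
\[
u:=q\,|p|^\varepsilon\le1\qquad\text{on }K .
\]
Otherwise $u$ attains a maximum greater than $1$ at some $\zeta\in K$. Then
$q(\zeta)>1$ and $p(\zeta)\ne0$. In particular $|A(\zeta)|<r$, so $\zeta$ is an
interior point of $K$. Moreover $f$ and $f'$ do not vanish at $\zeta$, and hence
neither does $A'$. Let $g$ be an analytic branch of $f^\alpha$ near $\zeta$.
There we have $|g|<1$, $g'\ne0$ and
\[
q=\left|\frac fS\right|^{1-\alpha}\frac{\lambda_g}{\lambda_{A/r}} .
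\]
Since $|f/S|\le1$ and $q(\zeta)>1$, it follows that
$\lambda_g(\zeta)>\lambda_{A/r}(\zeta)$. The functions $\log|f/S|$ and $\log|p|$
are harmonic near $\zeta$, so \eqref{eq:lap} gives
\[
\Delta\log u(\zeta)=4\lambda_g(\zeta)^2-4\lambda_{A/r}(\zeta)^2>0 .
\]
This is impossible at a local maximum, and the claim follows.

Letting $\varepsilon\to0$ and then $r\to1$, we obtain the desired inequality at
every point where $ff'\ne0$. By continuity it holds throughout $\D$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:ineq}}

For finite $\cC$, combine Lemmas \ref{lem:finite} and \ref{lem:compare}.

Let $\cC=(z_j)$ be infinite, and let $A_n$ be the Blaschke product that
Lemma~\ref{lem:finite} provides for $z_1,\dots,z_n$. Since $|A_n(z)|\le|z|$, a
subsequence converges locally uniformly to an analytic map $F:\D\to\D$ with
$F(0)=0$. If $f\in\FC$, then $f'/A_n'$ is analytic for every $n$. So
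Lemma~\ref{lem:compare} applies to each $A_n$, and \eqref{eq:key} follows in the
limit.

By hypothesis, $\FC$ contains a nonconstant function $f_0$, and after scaling
$f_0(\D)\subseteq\D$. Taking $\alpha=1$ and $S=1$ in \eqref{eq:key} gives
$\lambda_{f_0}\le\lambda_F$, so $F'\not\equiv0$. Each disk $|z|<\rho<1$ contains
only finitely many terms of $\cC$, and for all large $n$ these are exactly the
zeros of $A_n'$ in that disk, with multiplicities. By Hurwitz' theorem, the
critical set of $F$ is $\cC$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Take $F$ from Theorem~\ref{thm:ineq}. Its derivative vanishes at $0$ to exact
order $N$. After multiplying $F$ by a unimodular constant we may therefore
assume that $F^{(N+1)}(0)>0$.

\medskip\noindent
(a) \emph{$F$ is the unique solution of \eqref{eq:ex}.}
The function $F$ is admissible in \eqref{eq:ex}. Let $f\in\FC$ satisfy
$\|f\|_\infty\le1$ and $\Re f^{(N+1)}(0)\ge F^{(N+1)}(0)$. We have to show that
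$f=F$. Being nonconstant, $f$ maps $\D$ into $\D$. The quotient $h:=f'/F'$ is
analytic in $\D$, and $h(0)=f^{(N+1)}(0)/F^{(N+1)}(0)$ has real part at least
$1$. By \eqref{eq:key} with $\alpha=1$ and $S=1$, and by continuity at the
points of $\cC$,
\begin{equation}\label{eq:h}
|h|\le\frac{1-|f|^2}{1-|F|^2}\qquad\text{in }\D .
\end{equation}
At $z=0$ this forces $h(0)=1$ and $f(0)=0$.

Suppose that $h\not\equiv1$, say $h(z)=1+bz^k+O(|z|^{k+1})$ with $b\ne0$ and
$k\ge1$. Then
\[
f(z)-F(z)=\int_0^z\big(h(w)-1\big)F'(w)\,dw=O(|z|^{k+1}),
\]
so the right side of \eqref{eq:h} is $1+O(|z|^{k+1})$ as $z\to0$. But along a
ray on which $bz^k>0$, the left side is $1+|b||z|^k+O(|z|^{k+1})$. This
contradiction shows that $h\equiv1$, and hence $f=F$.

\medskip\noindent
(b) \emph{$F$ is an indestructible Blaschke product.}
Let $T$ be any automorphism of $\D$ and put $G:=T\circ F$. Then $G\in\FC$ and
$\lambda_G=\lambda_F$. Factor $G=BS$ as in (R), so that $|G|\le|S|\le1$.
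Inequality \eqref{eq:key} with $f=G$ and $\alpha=1/2$ reads
\[
\frac{|G'|}{2\,|S|^{1/2}\,(1-|G|)}\le\frac{|G'|}{1-|G|^2}.
\]
Cancelling $|G'|$ and using continuity at its zeros, we get
\begin{equation}\label{eq:S}
1+|B|\,|S|\le2\,|S|^{1/2}\qquad\text{in }\D .
\end{equation}
In particular $|S|\ge1/4$, so $1/S\in H^\infty$. By (F), the radial limits
satisfy $1+|S|\le2|S|^{1/2}$ almost everywhere on $\partial\D$. This says that
$(1-|S|^{1/2})^2\le0$, that is, $|S|=1$ almost everywhere. Using (F) again,
$\|1/S\|_\infty=1$. Together with $|S|\le1$, this shows that $S$ is a unimodular
constant. Thus $T\circ F$ is a Blaschke product for every $T$, including the
identity.

\medskip\noindent
(c) \emph{The degree.}
By Theorem~\ref{thm:ineq}, the critical set of $B_\cC:=F$ is $\cC$, and $F$ is a
finite Blaschke product of degree $m+1$ when $\cC$ has $m$ terms. If $\cC$ is
infinite, then $F$ is not rational, so it is an infinite Blaschke product. \qed

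\section{Further remarks and open problems}

We end with two observations about what the proofs actually use.

\begin{remark}[The hypothesis on $\cC$]
We needed only that $\FC$ contains some nonconstant function $f_0$, which may
have critical points besides those in $\cC$. So the argument also recovers the
known fact \cite{Kr} that every subsequence of an $H^\infty$ critical set is
again an $H^\infty$ critical set.
\end{remark}

\begin{remark}[Other domains]
In Lemma~\ref{lem:compare}, the only property of $A$ that matters is the
compactness of the sets $\{|A|\le r\}$. The lemma therefore holds for every
proper analytic map $A$ of a domain $\Omega\subseteq\C$ onto $\D$. Suppose that
$0\in\Omega$, that $A(0)=0$, and that the first nonzero Taylor coefficient of
$A$ at $0$ is positive. Then part (a) of Section 3.2 shows that $A$ is the unique
solution of the analogue of \eqref{eq:ex} on $\Omega$, with $\cC$ the critical
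set of $A$.
\end{remark}

Lemma~\ref{lem:finite}, in contrast, depends on simple connectivity. Our method
thus leaves unanswered the following question from \cite[Section 4]{KR}.

\begin{problem}
Describe the solutions of the analogue of \eqref{eq:ex} on a finitely connected
domain, for an arbitrary critical set.
\end{problem}

\end{document}
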